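# Stable Compactons for the Modified KdV and Related Equations with Free Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Panigrahi obtained a compactly supported wave of the modified KdV equation by truncating a periodic solution, and left its stability open. We show that this wave is an exact solution of a free boundary problem, and that the problem is locally well posed for all compatible $H^4$ data with quadratic edges. Every such datum near the wave generates a global, compactly supported solution which converges exponentially to a compacton. The same holds for all positive compactons of the KdV, modified KdV and Gardner equations. For a general class of fluxes, the slope of the momentum decides between exponential stability and instability.

---

A compacton is a travelling wave which is exactly zero outside a bounded interval. Rosenau and Hyman [1] found such waves in the $K(m,n)$ equations
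$$u_t+(u^m)_x+(u^n)_{xxx}=0, \tag{1}$$
whose dispersion, for $n>1$, vanishes with the amplitude. Compactons also occur in Hamiltonian relatives of (1) [2], and in the KdV equation with a sublinear flux [3].

Their stability was first examined by linear and Lyapunov arguments [4]. For a degenerate KdV equation, Germain, Harrop-Griffiths and Marzuola obtained a variational characterization of compactons and a local existence theory for a class of degenerate data [5]. Hakkaev, Ramadan and Stefanov determined the range of spectral stability [6]. For the sublinear equation, Pelinovsky, Slunyaev, Kokorina and Pelinovsky [7] proved energetic stability against symmetric perturbations with fixed support, leaving open both well-posedness and perturbations that move the support. None of these results follows a perturbed compacton for all time under the nonlinear flow.

Kumar and Panigrahi [8] looked for a compacton in an integrable equation, the modified KdV (MKdV) equation
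$$u_t+u^2u_x+u_{xxx}=0. \tag{2}$$
For $k>0$ they gave the wave
$$u=\frac{\sqrt{32}}{3}\,k\,\frac{\cos^2k(x-4k^2t)}{1-\frac23\cos^2k(x-4k^2t)},\qquad |x-4k^2t|\le\frac{\pi}{2k}, \tag{3}$$
with $u=0$ elsewhere, and asked whether it is stable. The question needs a precise setting. The wave satisfies (2) on its support, and $u=u_x=0$ at the edges. However, $u_{xx}$ jumps there, so (3) is not a distributional solution of (2) on the line. This objection to truncated waves is made in [7]; see also [9]. Indeed, unique continuation excludes sufficiently regular solutions of (2) on the line with compact support [10].

In this note we treat the edges as free boundaries. This turns (3) into one orbit of a well-posed evolution, and we prove that the compactons attract all nearby orbits at an exponential rate. Let $f$ be smooth with $f(0)=0$, let $F(u)=\int_0^uf$, and fix $g>0$. We seek $u$ and $a(t)<b(t)$ such that
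$$u_t+f(u)_x+u_{xxx}=0\qquad\text{for }a(t)<x<b(t), \tag{4}$$
$$u=u_x=0\ \text{ at }x=a,\,b,\qquad u_{xx}=g\ \text{ at }x=b. \tag{5}$$
A third order equation with two unknown edges calls for five conditions. The last one is placed on the right because short waves travel to the left. The MKdV case is $f=u^3/3$.

Write $\ell=b-a$, $y=(x-a)/\ell$ and $U(t,y)=u(t,x)$. Call a state $(U,\ell)$ *admissible* if
$$U\in H^4(0,1),\qquad U=U_y=U_{yyy}=0\text{ at }y=0,1,\qquad U_{yy}(1)=g\ell^2,\qquad U_{yy}(0)>0.$$
The condition on $U_{yyy}$ is forced by (4), since $u_t=0$ at the edges. A *solution* on $[0,T]$ satisfies (4), is admissible at each time, and has
$$a,b\in H^1(0,T),\qquad U\in C([0,T];H^4)\cap L^2(0,T;H^5)\cap H^1(0,T;H^2).$$
In particular, (4) holds pointwise.

The momentum and the energy are
$$P[u]=\frac12\int_a^bu^2\,dx,\qquad E[u]=\int_a^b\Big(\frac12u_x^2-F(u)+gu\Big)dx .$$
Since $u_t=-(u_{xx}+f(u)-g)_x$, integration by parts gives
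$$\frac{dP}{dt}=0,\qquad \frac{dE}{dt}=-\frac12\big(u_{xx}(t,a)-g\big)^2. \tag{6}$$

The last condition in (5) has a simple meaning. Extend $u$ by zero, and set $\sigma=0$ for $x>b$, $\sigma=1$ on $(a,b)$, and $\sigma=1-u_{xx}(t,a)/g$ for $x<a$. Then $u_{xx}+f(u)-g\sigma$ has no jumps, so
$$u_t+\big(u_{xx}+f(u)-g\sigma\big)_x=0 \tag{7}$$
in distributions on the whole line. If $u>0$ on $(a,b)$ and $u_{xx}(t,a)\le2g$, then $\sigma\in\operatorname{sgn}u$, where $\operatorname{sgn}0=[-1,1]$. Thus (7) is the KdV-type equation with the V-shaped potential $g|u|$, known from field theory [11]. The last condition in (5) says that the medium ahead of the wave is undisturbed.

To describe the travelling waves, assume that
$$sf(s)\ge2F(s)\qquad\text{for }s>0. \tag{8}$$
The function $\Lambda(s)=2F(s)/s^2-2g/s$ then has $\Lambda'>0$. For an amplitude $M>0$, put $c=\Lambda(M)$ and let $\phi_c$ solve
$$\phi''=g+c\phi-f(\phi),\qquad\phi(0)=\phi'(0)=0. \tag{9}$$
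The first integral is $\phi'^2=\phi^2(\Lambda(M)-\Lambda(\phi))$. Hence $\phi_c$ rises to $M$ and returns to zero at a point $\ell_c$, where $\phi_c'=0$ and $\phi_c''=g$. By the implicit function theorem, $\ell_c$ is smooth in $c$.

The wave $\phi_c(x-ct)$, $0\le x-ct\le\ell_c$, solves (4)–(5). We call it the compacton of speed $c$ and write $P(c)$ for its momentum. The profile in (3) obeys
$$\phi'^2=\tfrac16\,\phi\,(4\sqrt2k-\phi)(\phi+2\sqrt2k)^2,$$
so it is the MKdV compacton with $c=4k^2$ and $g=8\sqrt2k^3/3$.

Put $\Phi_c(y)=\phi_c(\ell_cy)$. We measure the distance to the compacton, modulo translations, by
$$d_c(t)=\|U(t)-\Phi_c\|_{H^4(0,1)}+|\ell(t)-\ell_c| .$$

**Theorem 1.** *For every admissible datum and every $a(0)$, problem (4)–(5) has a unique solution on some interval $[0,T]$. The time $T$ is locally uniform in the datum, and $(U,a,b)\in C([0,T];H^4\times\mathbb R^2)$ depends continuously on the datum. Condition (8) is not needed here.*

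**Theorem 2.** *Assume (8), and let $c_0$ be the speed of a compacton.*

*(i) If $P'(c_0)>0$, there are $\delta,C,\nu>0$ with the following property. Every admissible datum with $d_{c_0}(0)\le\delta$ generates a solution for all $t\ge0$, positive on $(a,b)$. If $c$ is the speed near $c_0$ with $P(c)=P[u(0)]$, then for some $a_\infty$,*
$$d_c(t)+|a(t)-ct-a_\infty|\le Ce^{-\nu t}\,d_{c_0}(0).$$

*(ii) If $P'(c_0)<0$, there are $\varepsilon>0$ and admissible data with $d_{c_0}(0)$ arbitrarily small whose solutions satisfy $d_{c_0}(t)\ge\varepsilon$ at some $t>0$.*

**Corollary.** *Alternative (i) holds for every compacton $\phi_c$ of the MKdV equation, and in particular for (3).*

The perturbations need not be symmetric, and they may move both edges. For small $\delta$, the solutions in (i) solve (7) on the line with $\sigma\in\operatorname{sgn}u$. The slope condition is the one familiar for solitons [12].

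We first rewrite the problem on a fixed interval. All solutions considered are bounded, so in the existence arguments we may change $f$ far away and take it to have compact support. For any fixed $c$, put
$$Q=u_{xx}+f(u)-cu-g,\qquad\text{so that}\qquad u_t+cu_x=-Q_x. \tag{10}$$
This is essentially the dual variable of Martel and Merle [13]. Differentiating its definition in time gives
$$Q_t+Q_{xxx}+f'(u)Q_x=0. \tag{11}$$
Differentiating $u=0$ along the edges gives $Q_x(a)=Q_x(b)=0$, and (5) gives $Q(b)=0$. Differentiating $u_x=0$ along the edges gives
$$\dot a=c+\frac{Q_{xx}(a)}{g+Q(a)},\qquad\dot b=c+\frac{Q_{xx}(b)}{g}. \tag{12}$$

Introduce the time $\tau$ by $dt=\ell^3d\tau$, and write $q(\tau,y)=Q(t,x)$. Then
$$q_\tau+q_{yyy}=\Gamma q_y,\qquad\Gamma=\ell^2\big(c-f'(U)\big)+(1-y)\alpha+y\beta, \tag{13}$$
$$\alpha=\frac{q_{yy}(\tau,0)}{g+q(\tau,0)},\qquad\beta=\frac{q_{yy}(\tau,1)}{g},\qquad\ell_\tau=(\beta-\alpha)\ell, \tag{14}$$
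$$U_{yy}=\ell^2\big(g+q+cU-f(U)\big),\qquad U(1)=U_y(1)=0. \tag{15}$$
The initial value problem (15) defines $U$ as a smooth function of $(q,\ell,c)$, from $q\in H^j$ to $U\in H^{j+2}$ for $j=0,2,3$. The system is thus semilinear, with linear homogeneous boundary conditions on $q$.

From now on, primes on functions of $y$ denote $\partial_y$, unmarked integrals are over $(0,1)$, and $\|\cdot\|$ is the $L^2$ norm. Let
$$X=\{q\in H^2:\ q(1)=q'(0)=q'(1)=0\},\qquad\|q\|_X=\|q''\|,$$
$$Y=\{G\in H^1:\ G(1)=0\},\qquad\|G\|_Y=\|G'\|,$$
$$Z_T=C([0,T];X)\cap L^2(0,T;H^3)\cap H^1(0,T;L^2).$$
The following lemma is a form of Kato's smoothing effect; compare [14,15] for other boundary conditions.

**Lemma 1.** *Let $V\in C^1[0,1]$, $q_0\in X$ and $G\in L^2(0,T;Y)$. The equation $q_\tau+q'''=Vq'+G$ has a unique solution in $Z_T$ with initial value $q_0$, and*
$$\|q\|_{Z_T}\le C\big(\|q_0\|_X+\|G\|_{L^2(0,T;Y)}\big).$$
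*Here $C$ depends only on upper bounds for $T$ and $\|V\|_{C^1}$.*

*Proof.* First let $V=0$. Consider $A=-\partial_y^3$ on $D=\{q\in X\cap H^5:q'''\in X\}$. For $q\in D$, the function $v=q''$ satisfies $v'(1)=v''(0)=v''(1)=0$. Therefore, with $\rho=1+\theta y$,
$$-\int\rho\,vv'''=-\tfrac12v'(0)^2-\theta\,v(0)v'(0)-\tfrac32\theta\|v'\|^2. \tag{16}$$
Taking $\theta=0$ shows that $A$ is dissipative on $X$. It has a bounded inverse, since $Aq=G$ is a Dirichlet problem for $q'$. By the Lumer–Phillips theorem [16], $A$ generates a contraction semigroup.

For $q_0\in D$ and $G\in C^1([0,T];X)$, we obtain a solution in $C([0,T];D)\cap C^1([0,T];X)$, and $v_\tau+v'''=G''$. Multiply by $\rho v$ with $\theta=1$. Use (16), the identity $\int\rho vG''=-\int(\rho v)'G'$, and the inequality
$$\sup|v|^2\le\|v\|^2+2\|v\|\|v'\|. \tag{17}$$
The result is
$$\frac{d}{d\tau}\int\rho v^2+\|v'\|^2\le C\big(\|v\|^2+\|G'\|^2\big).$$
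Gronwall's inequality and the equation give the bound in $Z_T$. Since $D$ is dense in $X$ and $X$ is dense in $Y$, existence and the bound extend to general data.

If $q\in Z_T$ solves the problem with zero data, then $R=\int_0^\tau q$ satisfies $R'''=-q$. So $R$ is a classical solution of $R_\tau=AR$ with zero initial value, and it vanishes. This proves uniqueness.

Finally, since $q'(1)=0$ for $q\in X$,
$$\|Vq'\|_Y\le C\|V\|_{C^1}\|q\|_X. \tag{18}$$
The term $Vq'$ can therefore be added by contraction on successive short intervals of equal length. ∎

*Proof of Theorem 1.* An admissible datum gives $q_0\in X$ with $g+q_0(0)>0$. Let $q^0$ solve $q_\tau+q'''=0$ with this initial value. Choose a small ball about $q^0$ in $Z_T$, and $T\le1$ so small that $g+q(\tau,0)$ is bounded below by a positive constant throughout the ball.

For $q$ in the ball, (14) and (15) determine $\alpha,\beta,\ell,U$, and hence $\Gamma=\Gamma[q]$. By (17), the traces of $q''$ have $L^2(0,T)$ norm at most $CT^{1/4}\|q\|_{Z_T}$. Consequently
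$$\|\Gamma[q]\|_{L^2(0,T;C^1)}\le CT^{1/4},\qquad\|\Gamma[q]-\Gamma[\tilde q]\|_{L^2(0,T;C^1)}\le CT^{1/4}\|q-\tilde q\|_{Z_T}.$$
By (18) and Lemma 1, solving the linear equation with $V=0$ and $G=\Gamma[q]q'$ is a contraction of the ball for small $T$. The same estimates give Lipschitz dependence of $q$ and $\ell$ on the datum. Any solution of (4)–(5) yields a solution of (13)–(15) in $Z_T$, which lies in the ball for a short time. Uniqueness follows by continuation.

It remains to recover (4)–(5). Return to the time $t$, and define $a,b$ by (12) and $u$ by (15). These have the required regularity and depend continuously on the datum. Put
$$w=u_t+cu_x+Q_x=u_t+f(u)_x+u_{xxx}.$$
Apply $\partial_t+c\partial_x$ to $u_{xx}+f(u)-cu=g+Q$ and use (11). This gives
$$w_{xx}+(f'(u)-c)w=0.$$
At $x=b$ we have $u=u_x=0$ and $u_{xx}=g$. Hence $w=0$ there, and $w_x=(c-\dot b)g+Q_{xx}=0$. It follows that $w=0$ for almost every $t$, which is (4).

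At the other edge, (10) and (12) now give
$$\frac{d}{dt}u(t,a)=(\dot a-c)\,u_x(t,a),\qquad\frac{d}{dt}u_x(t,a)=(\dot a-c)\big(cu-f(u)\big)(t,a).$$
Both quantities vanish initially, so they vanish throughout by Gronwall's inequality. The remaining admissibility conditions follow from (15), since $q\in X$ and $g+q(\tau,0)>0$. ∎

Next we linearize about a compacton. In (13)–(15) it is the equilibrium $q=0$, $\ell=\ell_c$, $U=\Phi:=\Phi_c$. Put
$$V=\ell_c^2\big(c-f'(\Phi)\big),\qquad L=-\partial_y^2+V,\qquad\psi(y)=\ell_c^{-2}(\partial_c\phi_c)(\ell_cy).$$
Differentiating (9) and the identity $\phi_c(\ell_c)=0$ shows that $\Phi'$ and $\psi$ vanish at both ends, and that
$$L\Phi'=0,\qquad L\psi=-\Phi,\qquad\int\Phi\psi=\ell_c^{-3}P'(c). \tag{19}$$
The function $\Phi'$ has exactly one interior zero. By Sturm's theorem, $L$ with Dirichlet conditions has exactly one negative eigenvalue, and its kernel is spanned by $\Phi'$. Let $B(W)=\int(|W'|^2+V|W|^2)$ be its quadratic form on $H^1_0$.

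The linearized equation is $q_\tau=Lq'$. By Lemma 1 it defines a strongly continuous semigroup $S(\tau)$ on $X$, which depends continuously on $c$ in operator norm. By (19),
$$\frac{d}{d\tau}\int\Phi'q=0,\qquad\frac{d}{d\tau}\int\psi q=\int\Phi'q .$$
Thus $S(\tau)$ preserves the subspace of codimension two
$$X_0=\Big\{q\in X:\ \int\Phi'q=\int\psi q=0\Big\}.$$

The main danger is an undamped oscillation, such as those that occur for the KdV equation on intervals of critical length [14]. We exclude it by adapting the virial identity of [13] to the compacton.

**Lemma 2.** *Assume (8) and $P'(c)\ne0$. Then $S(1)|_{X_0}$ has no spectrum on the unit circle. Its spectral radius is less than $1$ if $P'(c)>0$, and greater than $1$ if $P'(c)<0$.*

*Proof.* By the Aubin–Lions lemma, $Z_1$ embeds compactly in $L^2(0,1;X)$. The formula $S(1)q_0=\int_0^1S(1-\tau)\,[S(\tau)q_0]\,d\tau$ then shows that $S(1)$ is compact.

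Each nonzero point of the spectrum is therefore an eigenvalue with a finite-dimensional eigenspace, and this eigenspace is invariant under $S(\tau)$. So the eigenvalue has the form $e^\lambda$, where
$$Lq'=\lambda q$$
for some nonzero $q$ in the complexification of $X_0$. This differential equation shows that $q$ is smooth on $[0,1]$.

Since $\int\psi\Phi\ne0$, the function $q$ is not a multiple of $\Phi$. As $q(1)=\Phi(1)=0$, it follows that $q'$ is not a multiple of $\Phi'$. In particular, $\lambda\ne0$. Multiplying $B(q')=\lambda\int q\,\bar q'$ by $\bar\lambda$ and taking real parts gives
$$(\operatorname{Re}\lambda)\,B(q')=-\tfrac12|\lambda|^2|q(0)|^2. \tag{20}$$

Suppose that $\operatorname{Re}\lambda=0$. By (20), $q(0)=0$, so $q$ vanishes to at least second order at both ends. The zeros of $\Phi$ are exactly double, and hence $h=q/\Phi$ is smooth on $[0,1]$. Set
$$m=\Phi\Phi',\qquad n=\Phi'^2-\Phi\Phi''=\ell_c^2\big(g\Phi+\Phi f(\Phi)-2F(\Phi)\big).$$
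By (8), $n>0$ on $(0,1)$. Multiply the eigenvalue equation by $-\Phi'$ and use $V\Phi'=\Phi'''$. This gives
$$\begin{aligned}-\lambda mh&=mh'''+3\Phi'^2h''+(3\Phi'\Phi''-\Phi\Phi''')h'\\&=\tfrac12(mh'')'+\tfrac12(mh')''+\tfrac32(nh')'.\end{aligned}$$
Multiply by $\bar h$ and integrate. There are no boundary terms, because $m,m',n$ vanish at both ends. The first two terms in the last line together contribute a purely imaginary number, so
$$(\operatorname{Re}\lambda)\int m|h|^2=\frac32\int n|h'|^2 .$$
Thus $h$ is constant and $q$ is a multiple of $\Phi$, a contradiction. There is no spectrum on the unit circle.

Now let $P'(c)>0$, and suppose that $\operatorname{Re}\lambda>0$. Then $B(q')\le0$ by (20), while $B(\psi)<0$ by (19). Since $\int\Phi q'=-\int\Phi'q=0$, the functions $\psi,q',\Phi'$ are mutually $B$-orthogonal. They are linearly independent, because $q'$ and $\Phi'$ are independent and orthogonal to $\Phi$ in $L^2$, whereas $\psi$ is not orthogonal to $\Phi$. So $B\le0$ on a space of dimension three. This is impossible, since the third eigenvalue of $L$ is positive. The spectral radius is therefore less than $1$.

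Finally, let $P'(c)<0$. Let $\chi$ be the ground state of $L$, and put $W=\chi-\theta\psi$, with $\theta$ chosen so that $\int\Phi W=0$. By (19),
$$B(W)=B(\chi)+\theta^2\int\Phi\psi<0 .$$
For a suitable $\kappa$, the function $q_0=\int_1^yW+\kappa\Phi$ belongs to $X_0$, and $B(q_0')=B(W)<0$.

Along any real linear solution starting in the domain of the generator,
$$\frac{d}{d\tau}B(q')=2\int q_\tau q_\tau'=-q_\tau(\tau,0)^2\le0 .$$
By density, $B(q')$ is nonincreasing for all real data in $X$. Hence $S(\tau)q_0$ does not tend to zero, and the spectral radius is at least $1$. It exceeds $1$ because the unit circle contains no spectrum. ∎

*Proof of Theorem 2.* Fix $c$ near $c_0$, and fix $T>0$. Write (13) as
$$q_\tau=Lq'+(\Gamma[q]-V)q'.$$
Let $q_0,\ell_0$ be the initial values. If $\|q\|_{Z_T}+|\ell_0-\ell_c|$ is small, it bounds $\|\Gamma[q]-V\|_{L^2(0,T;C^1)}$ up to a constant, and $\Gamma[q]$ is Lipschitz in $q$. So Lemma 1 and (18) give a contraction on a small ball about zero in $Z_T$. For small $\epsilon_0=\|q_0\|_X+|\ell_0-\ell_c|$, the solution exists for $0\le\tau\le T$, and
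$$\|q\|_{Z_T}+\sup_\tau|\ell-\ell_c|\le C\epsilon_0,\qquad\|q(T)-S(T)q_0\|_X\le C\epsilon_0^2. \tag{21}$$

The neutral modes are removed by the edge conditions and the conservation of momentum. With $U$ given by (15), define the smooth map
$$K(q,\ell)=\Big(U(0),\ U'(0),\ \frac\ell2\int U^2-P(c)\Big)\in\mathbb R^3 .$$
Near $(0,\ell_c)$, the set $N=\{K=0\}$ consists exactly of the admissible states with momentum $P(c)$. It is preserved by the flow, by (6) and the proof of Theorem 1.

For $q=0$ we have $U(y)=\phi_c(\ell_c+\ell(y-1))$. The derivative of $K$ at $(0,\ell_c)$ in the direction $(q,r)$ is therefore
$$DK(q,r)=\Big(\ell_c^2\eta(0),\ \ \ell_c^2\eta'(0)-g\ell_cr,\ \ \ell_c^3\int\Phi\eta\Big),$$
where $L\eta=-q$ and $\eta(1)=\eta'(1)=0$. Green's formula and (19) give
$$\int\Phi'q=g\ell_c^2\,\eta(0),\qquad\int\psi q=\psi'(0)\eta(0)+\int\Phi\eta .$$
Thus $DK(q,r)=0$ holds exactly when $q\in X_0$ and $r=\ell_c\eta'(0)/g$.

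Let $\Pi$ be the orthogonal projection of $X$ onto $X_0$. It follows that $(q,r)\mapsto(\Pi q,DK(q,r))$ is an isomorphism onto $X_0\times\mathbb R^3$. By the inverse function theorem, $z=\Pi q$ is a local coordinate on $N$, with
$$q=z+O(\|z\|_X^2),\qquad\ell=\ell_c+O(\|z\|_X).$$
By (15), $d_c$ is comparable to $\|z\|_X$ on $N$. By (21), the time-$T$ map takes the form
$$z\mapsto S(T)z+O(\|z\|_X^2). \tag{22}$$
The map $K$ is jointly smooth in $(q,\ell,c)$, and $S(T)$ and $\Pi$ are norm continuous in $c$. All constants and neighbourhoods are therefore uniform for $c$ near $c_0$.

For (i), Lemma 2 gives a $T$ such that $\|S(T)\Pi\|\le1/3$ in operator norm for all $c$ near $c_0$. Given the datum, choose $c$ by $P(c)=P[u(0)]$. Then $|c-c_0|+d_c(0)\le Cd_{c_0}(0)$, and the datum lies in $N$.

For small $\delta$, the map (22) at least halves $\|z\|_X$ at each step. By (21), the solution is global. On $jT\le\tau\le(j+1)T$, both $d_c$ and the $Z_T$ norm of $q$ are at most $C2^{-j}d_{c_0}(0)$. Since $\ell$ stays near $\ell_c$, the times $t$ and $\tau$ are comparable, and the decay of $d_c$ follows.

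By (12), $\frac{d}{d\tau}(a-ct)=\ell\alpha$. The integral of $|\ell\alpha|$ over the same interval is also at most $C2^{-j}d_{c_0}(0)$, which gives the exponential convergence of $a-ct$. Positivity holds because $U$ is $C^2$-close to $\Phi$, vanishes to second order at the ends, and $\Phi''>0$ there.

For (ii), take $c=c_0$ and $T=1$. By Lemma 2, $X_0=X_+\oplus X_-$ with invariant summands and $X_+\ne\{0\}$. In equivalent norms, $S(1)$ expands $X_+$ by a factor of at least $1+2\theta$, for some $\theta>0$, and does not expand $X_-$.

In a fixed small ball, (22) maps the cone $\|z_-\|\le\|z_+\|$ into itself and multiplies $\|z_+\|$ by at least $1+\theta$. Every orbit starting at a small nonzero point of $X_+$ must leave that ball. ∎

We now evaluate the slope condition, for the MKdV equation and for other fluxes. The first integral of (9) gives
$$P(c)=\int_0^M\frac{s\,ds}{\sqrt{\Lambda(M)-\Lambda(s)}} .$$
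Let $f(u)=\sum_p\gamma_pu^p$ be a polynomial with $p\ge1$ and $\gamma_p\ge0$, so that (8) holds. With $s=Mr$ and $\kappa_p=2\gamma_p/(p+1)$,
$$P=\int_0^1r\Big[\sum_p\kappa_pM^{p-5}(1-r^{p-1})+2gM^{-5}\,\frac{1-r}{r}\Big]^{-1/2}dr. \tag{23}$$
If the degree of $f$ is at most five, the bracket has strictly negative derivative in $M$. Since $dc/dM>0$, we get $P'(c)>0$ for every compacton. This proves the Corollary. It also covers the KdV equation, the Gardner equation with nonnegative coefficients, and the quartic and quintic KdV equations.

For $f=u^p$ with an integer $p>5$, (23) reads $P=M^{(5-p)/2}J(\xi)$, where $\xi=2gM^{-p}$ and
$$J(\xi)=\int_0^1r\Big[\kappa_p(1-r^{p-1})+\xi\,\frac{1-r}{r}\Big]^{-1/2}dr .$$
Hence
$$\frac MP\frac{dP}{dM}=\frac{5-p}2-p\,\frac{\xi J'(\xi)}{J(\xi)} .$$
By dominated convergence, $-\xi J'/J$ tends to $1/2$ as $\xi\to\infty$ and to $0$ as $\xi\to0$. So compactons of small amplitude are exponentially stable, and those of large amplitude are unstable.

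In conclusion, the wave of Kumar and Panigrahi belongs to an infinite-dimensional family of global solutions that satisfy the MKdV equation on a compact, freely moving support. In this setting their stability question has a positive answer: a small perturbation keeps its momentum, loses its excess energy through the rear edge according to (6), and converges exponentially to a compacton. We have not treated large perturbations, the degenerate case $P'(c)=0$, or uniqueness among all weak solutions of (7). The driven Schrödinger and fifth order equations of [8] also remain to be studied in this way.
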